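\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rrm}{\mathrm{R}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\nov}{\widehat{\Z G}^\phi}
\DeclareMathOperator{\aker}{Aker}

\title{A finite criterion for quasi-BNS invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Heuer--Kielak that the quasi-BNS invariant of a finitely generated group is open, detects approximate finite generation of approximate kernels, and is the vanishing locus of the first Novikov homology. We derive all three statements from one finite criterion, without peak reduction and without $2$-complexes. We also show that openness fails when the defect is not controlled.
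\end{abstract}

\maketitle

\section{Introduction}

The invariant $\Sigma(G)$ of Bieri--Neumann--Strebel~\cite{BNS} is an open set of characters of a finitely generated group $G$ that determines which epimorphisms $G \to \Z$ have finitely generated kernel. Sikorav~\cite{Sik} described it in terms of Novikov homology. Heuer--Kielak extended the invariant to a subset $Q\Sigma(G)$ of the space $Q^h(G)$ of homogeneous quasimorphisms, and showed that these three properties survive.

\begin{thm}[{\cite[Theorem 1.2]{HK}}]\label{main}
Suppose that $G$ is a finitely generated group and that $\phi \in Q^h(G)$ has defect $D(\phi)>0$.
\begin{enumerate}
\item\label{main open} $Q\Sigma(G)$ is open in $Q^h(G)$.
\item\label{main kernel} $\aker\phi$ is approximately finitely generated if and only if both $\phi$ and $-\phi$ belong to $Q\Sigma(G)$.
\item\label{main Sikorav} $\phi\in Q\Sigma(G)$ if and only if $\Hrm_1(G;\nov)=0$.
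\end{enumerate}
\end{thm}

The topology in \eqref{main open} is the one defined in \cite[Section 2.3]{HK} and used in the proof there: $Q^h(G)$ is the disjoint union of the sets $\{\psi \mid D(\psi)=B\}$, each carrying the product topology inherited from $\R^G$. We prove slightly more, namely that $Q\Sigma(G)$ meets each subspace $\{\psi\in Q^h(G) \mid D(\psi)\leqslant B\}$ of $\R^G$ in a relatively open set. The phrase `open subset of $\R^G$' in \cite{HK} has to be read in such a relative sense, since homogeneous quasimorphisms vanish at the identity. Example~\ref{not open} shows that the restriction on the defect cannot be dropped either.

\smallskip
Our proof works with the cosets of a cyclic subgroup $\langle c\rangle$ with $\phi(c)>0$. We show that $\phi\in Q\Sigma(G)$ precisely when, for every generator $s$, some path from $\langle c\rangle$ to $s\langle c\rangle$ stays in the region $\phi>D(\phi)$. This condition involves finitely many group elements, and so gives \eqref{main open}. Each of the main steps consists in showing that a function on $G/\langle c\rangle$ is constant.

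For \eqref{main kernel}, Heuer--Kielak use peak reduction: they separate essential from inessential vertices, minimise the height and the number of peaks of a path while preserving a lower bound, and then remove backtracking. A function on cosets does not see movement along $c$, and all of this is replaced by one induction on $|\phi(g)|$. For \eqref{main Sikorav}, they build infinite $2$-chains in a $2$-complex, and conversely extract paths from the boundaries of truncated chains. Here one direction is a finite system of linear equations, and the other is a pairing given by a single formula. Apart from the long exact sequence for $\mathrm{Tor}$, our proof quotes no results; in particular it does not need Bavard's formula for the defect.

\smallskip
Several ingredients are borrowed. The criterion is a version for quasimorphisms of the $\Sigma^1$-criterion of Bieri--Strebel, and using such a criterion to move towards the kernel is also classical, see \cite[Sections A3 and A4]{Str}. Rays in the direction of $c$ and high paths from $c^n$ to $sc^n$ both occur in \cite{HK}. Inverting a matrix by a geometric series is the usual tool in Sikorav's theorem, see \cite{Sik,Kie}. The pairing is modelled on the passage from almost invariant functions to derivations in the theory of ends, see \cite{DD}.

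More recently, Heim--Thomas~\cite[Section 5]{HT} related Novikov homology to the coarse finiteness properties of $\aker\phi$ in higher degrees, using equivariant homology of Rips complexes; we treat only degree one. Quasimorphisms with coarsely connected level sets are studied by Calegari--Loukidou~\cite{CL1,CL2}, and the latter article records an openness theorem of Calegari--Zung for closed hyperbolic $3$-manifolds.

\section{Quasimorphisms and approximate kernels}

\subsection{Rips complexes and paths}

Throughout, $S$ is a finite symmetric generating set of $G$, and $\drm$ is the left-invariant word metric. A \emph{path} is a sequence $(g_0,\dots,g_k)$ in $G$ with all $g_i^{-1}g_{i+1}$ in $S$.

\begin{dfn}
For $A\subseteq G$, the simplices of the \emph{Rips complex} $\Rrm_S(A,N)$ are the finite subsets of $A$ of diameter less than $N$. The set $A$ is \emph{approximately connected} if it is non-empty and $\Rrm_S(A,N)$ is connected for some $N$.
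\end{dfn}

This does not depend on $S$, as any two word metrics are bi-Lipschitz equivalent.

\subsection{Approximate kernels}

\begin{dfn}
A function $\phi\colon G\to\R$ is a \emph{homogeneous quasimorphism} if $\phi(g^n)=n\phi(g)$ for all $g\in G$ and $n\in\Z$, and the \emph{defect}
\[
D=D(\phi)=\sup_{g,h\in G}|\phi(gh)-\phi(g)-\phi(h)|
\]
is finite. Its \emph{approximate kernel} is $\aker\phi=\phi^{-1}([-2D,2D])$, which is called \emph{approximately finitely generated} if it is approximately connected.
\end{dfn}

From now on $\phi$ denotes a homogeneous quasimorphism. It is Lipschitz, with constant $D+\max_{s\in S}|\phi(s)|$. It is also invariant under conjugation, because $n|\phi(h^{-1}gh)-\phi(g)|=|\phi(h^{-1}g^nh)-\phi(g^n)|\leqslant 2D$ for all $n\in\N$.

\begin{lemma}\label{projection}
If $D>0$, then there are $c\in G$ with $\phi(c)>0$ and a map $\pi\colon G\to\aker\phi$, constant on each coset $g\langle c\rangle$, such that $\drm(g,\pi(g))$ is bounded on every set on which $\phi$ is bounded.
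\end{lemma}

\begin{proof}
We claim that $0<\phi(c)\leqslant 2D$ for some $c$. Otherwise $|\phi(g)|\leqslant 2D$ forces $\phi(g)=0$. Then $\phi^{-1}(0)$ is a subgroup, and it contains $[G,G]$ since $|\phi(g^{-1}\cdot h^{-1}gh)|\leqslant D$. From $(gh)^n\in g^nh^n[G,G]$ we get $n|\phi(gh)-\phi(g)-\phi(h)|\leqslant 2D$ for all $n$. Hence $D=0$, a contradiction.

Given $g$, some $n\in\Z$ satisfies $|\phi(g)+n\phi(c)|\leqslant D$, and then $gc^n\in\aker\phi$. So we may let $\pi$ select one point of $\aker\phi$ in each coset. If $\pi(g)=gc^m$ then $|m|\phi(c)\leqslant|\phi(g)|+3D$, which gives the bound.
\end{proof}

\section{Quasi-BNS invariants and linking sets}

\subsection{Definitions}

Put $G_\phi=\phi^{-1}((0,\infty))$. The \emph{quasi-BNS invariant} $Q\Sigma(G)$ consists of those $\phi\in Q^h(G)$ for which $G_\phi$ is approximately connected. In particular $0\notin Q\Sigma(G)$.

\begin{dfn}
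Fix $c\in G$. A finite set $F\subseteq G$ is a \emph{linking set} if for every $s\in S$ it contains a path from a point of $\langle c\rangle$ to a point of $s\langle c\rangle$. It is \emph{$\phi$-high} if $\min\phi(F)>D(\phi)$.
\end{dfn}

Being a linking set does not depend on $\phi$, and is unaffected by inverting $c$.

\begin{lemma}\label{high}
Let $\phi(c)>0$. Suppose that $A=G_\phi$, or that $A=\aker\phi$ and $D>0$. If $A$ is approximately connected, then there are linking sets $F$ with $\min\phi(F)$ arbitrarily large.
\end{lemma}

\begin{proof}
The function $\phi$ is bounded on
\[
E=\{1\}\cup\{c^{-n}sc^n\mid s\in S,\ n\in\N\}.
\]
So $E$ lies in the $r$-neighbourhood of $A$ for some $r$: in the first case because $Ec^m\subseteq G_\phi$ for large $m$, and in the second by Lemma~\ref{projection}. Let $\Rrm_S(A,N)$ be connected. Replacing its edges by geodesics, we can join any two points of $E$ by a path in the $(r+N)$-neighbourhood of $A$. Since $\phi$ is Lipschitz and bounded below on $A$, it has a lower bound $-K$ on this neighbourhood.

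Given $n$, take such a path from $1$ to $c^{-n}sc^n$ for each $s\in S$, and translate it on the left by $c^n$. The new paths run from $c^n$ to $sc^n$, and on their union $\phi\geqslant n\phi(c)-K-D$.
\end{proof}

\subsection{Approximate finite generation}

\begin{thm}\label{kernel}
Let $D>0$, and take $c$ from Lemma~\ref{projection}. Then $\aker\phi$ is approximately finitely generated if and only if there are a $\phi$-high linking set $F_+$ and a $(-\phi)$-high linking set $F_-$.
\end{thm}

\begin{proof}
For necessity, apply Lemma~\ref{high} to $(\phi,c)$ and to $(-\phi,c^{-1})$.

For sufficiency, choose $\varepsilon>0$ and $R\geqslant 2D$ with
\[
D+\varepsilon\leqslant\pm\phi(x)\leqslant R-D\qquad\text{for all }x\in F_\pm.
\]
By Lemma~\ref{projection} there is $N$ exceeding both $\drm(g,\pi(g))$ and $\drm(\pi(g),\pi(gs))$ whenever $|\phi(g)|\leqslant R$ and $s\in S$. For $g\in G$, let $\kappa(g)$ be the component of $\Rrm_S(\aker\phi,N)$ containing $\pi(g)$. Every $g\in\aker\phi$ lies in $\kappa(g)$, so it suffices to show that $\kappa$ is constant.

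We prove that $\kappa(g)=\kappa(gs)$ for all $s\in S$ by induction on $\lfloor|\phi(g)|/\varepsilon\rfloor$. If $|\phi(g)|\leqslant R$, this holds by the choice of $N$. If $\phi(g)<-R$, then
\[
\phi(g)+\varepsilon\leqslant\phi(gx)<0\qquad\text{for all }x\in F_+,
\]
so by induction $\kappa$ is constant along every path in $gF_+$. One of these paths runs from $g\langle c\rangle$ to $gs\langle c\rangle$, and $\kappa$ is constant on cosets, whence $\kappa(g)=\kappa(gs)$. If $\phi(g)>R$, argue in the same way with $-\phi$ and $F_-$.
\end{proof}

\section{Sikorav's theorem and openness}

The \emph{Novikov ring} $\Lambda=\nov$ consists of the formal sums $\sum_{g\in G}\lambda_g g$ with integer coefficients whose support meets each set $\phi^{-1}((-\infty,t))$, $t\in\R$, in finitely many points. The usual product is defined on it because $\phi(gh)\geqslant\phi(g)+\phi(h)-D$.

Let $I$ be the augmentation ideal of $\Z G$. The exact sequence $0\to I\to\Z G\to\Z\to0$ identifies $\Hrm_1(G;\Lambda)=\mathrm{Tor}_1^{\Z G}(\Lambda,\Z)$ with the kernel of the multiplication map $\Lambda\otimes_{\Z G}I\to\Lambda$. If $\phi(c)>0$, then $1-c$ has the inverse $\sum_{n\geqslant0}c^n$ in $\Lambda$, so this map takes the left $\Lambda$-submodule generated by $1\otimes(c-1)$ isomorphically onto $\Lambda$. That submodule is therefore a complement of the kernel, and
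\begin{equation}\label{module}
\Hrm_1(G;\Lambda)\cong M,\qquad\text{where }M=(\Lambda\otimes_{\Z G}I)\big/\Lambda\big(1\otimes(c-1)\big).
\end{equation}

\begin{thm}\label{criterion}
For $\phi\in Q^h(G)$ and $c\in G$ with $\phi(c)>0$, these conditions are equivalent:
\begin{enumerate}
\item $\phi\in Q\Sigma(G)$;
\item there is a $\phi$-high linking set;
\item $\Hrm_1(G;\nov)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
$\mathbf{(1)\Rightarrow(2)}$ This is contained in Lemma~\ref{high}.

\smallskip
\noindent$\mathbf{(2)\Rightarrow(3)}$
Let $\delta(g)\in M$ be the class of $1\otimes(g-1)$. We have
\[
\delta(gh)=\delta(g)+g\delta(h)\qquad\text{and}\qquad\delta(c)=0.
\]
Thus $\delta(S)$ generates the $\Lambda$-module $M$, and $\delta$ is constant on each coset $g\langle c\rangle$. Let $F$ be a linking set with $\min\phi(F)=D+\varepsilon$, where $\varepsilon>0$. If $(g_0,\dots,g_k)$ is a path in $F$ from $\langle c\rangle$ to $s\langle c\rangle$, then
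\[
\delta(s)=\delta(g_k)-\delta(g_0)=\sum_{i=0}^{k-1}g_i\,\delta(g_i^{-1}g_{i+1}).
\]
So the column $v=(\delta(s))_{s\in S}$ satisfies $v=Pv$, for a square matrix $P$ over $\Z G$ with entries supported in $F$. The entries of $P^n$ are supported where $\phi\geqslant n\varepsilon$, and hence $\sum_{n\geqslant0}P^n$ is a matrix over $\Lambda$ inverse to $1-P$. Therefore $v=0$ and $M=0$.

\smallskip
\noindent$\mathbf{(3)\Rightarrow(1)}$
Neither condition depends on $c$ or $S$. Passing to a power of $c$ and enlarging $S$, we may assume that $\phi(c)>D$ and $c\in S$. For every $g\in G$, the ray $(g,gc,gc^2,\dots)$ eventually stays in one component $\kappa(g)$ of $\Rrm_S(G_\phi,2)$, and $\kappa(gc)=\kappa(g)$. If $g\in G_\phi$, then the whole ray lies in $G_\phi$, so $g$ lies in $\kappa(g)$. Once again it suffices to show that $\kappa$ is constant.

Let $V$ be the free abelian group on the components, and extend $\kappa$ linearly to a map $\Z G\to V$. For fixed $h\in G$ we have $\kappa(gh)=\kappa(g)$ as soon as $\phi(g)$ is large, since $g$ then translates a fixed path from $1$ to $h$ into $G_\phi$. As the elements $h-1$ span $I$, for fixed $x\in I$ we have $\kappa(gx)=0$ as soon as $\phi(g)$ is large. Hence the right-hand side of
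\[
\beta\Big(\sum_{g}\lambda_g g,\ x\Big)=\sum_g\lambda_g\,\kappa(gx)
\]
is a finite sum, and defines a biadditive map $\beta\colon\Lambda\times I\to V$. It satisfies $\beta(\lambda h,x)=\beta(\lambda,hx)$ for $h\in G$, and $\beta(\lambda,c-1)=0$. So $\beta$ factors through $M$, which is zero by \eqref{module}. We conclude that $\kappa(h)-\kappa(1)=\beta(1,h-1)=0$ for every $h\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Item \eqref{main Sikorav} is part of Theorem~\ref{criterion}, and \eqref{main kernel} follows from Theorem~\ref{kernel} by applying Theorem~\ref{criterion} to $(\phi,c)$ and $(-\phi,c^{-1})$.

For \eqref{main open}, take any $\phi\in Q\Sigma(G)$, any $B\geqslant D(\phi)$, and $c\in G_\phi$. Lemma~\ref{high} gives a linking set $F$ with $\min\phi(F)>B$. Then
\[
U=\{\psi\in\R^G\mid\psi(c)>0,\ \min\psi(F)>B\}
\]
is an open neighbourhood of $\phi$ in $\R^G$. By Theorem~\ref{criterion}, every homogeneous quasimorphism in $U$ of defect at most $B$ lies in $Q\Sigma(G)$.
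\end{proof}

\section{An example}

This section is not used in the proof. It shows that $Q\Sigma(G)$ need not be open in $Q^h(G)$ if the whole of $Q^h(G)$ is given the subspace topology from $\R^G$.

\begin{ex}\label{not open}
The group $G=\langle a,c\mid aca^2c^2a=c^3\rangle$ maps onto $H=\langle a,c\mid a^2,c^3\rangle$. We view $Q^h(H)$ as a subspace of $Q^h(G)$. Its elements vanish on $c$, and its non-zero elements have positive defect, since $H$ is generated by torsion. It is infinite dimensional, as is the case for every non-elementary hyperbolic group by Epstein--Fujiwara~\cite{EF}.

The Fox derivative of the relator with respect to $a$ is
\[
\rho=1+y_1+y_2+y_3,\qquad\text{where }(y_1,y_2,y_3)=(ac,\ aca,\ aca^2c^2).
\]
Hence the module in \eqref{module} is $\Lambda/\Lambda\rho$, and a homogeneous quasimorphism that is positive on $c$ lies in $Q\Sigma(G)$ exactly when $\rho$ has a left inverse in its Novikov ring.

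The character $\chi$ with $\chi(a)=0$ and $\chi(c)=1$ takes odd positive values on the $y_i$. So the formal series $\sigma=\sum_{n\geqslant0}(1-\rho)^n$ is well defined and has no cancellation: its support is the monoid $W$ generated by the $y_i$. This monoid maps onto $H$, since $y_3\mapsto a$ and $y_3y_1\mapsto c$. We have $\sigma\rho=\rho\sigma=1$. Adding a small non-zero element of $Q^h(H)$ to $\chi$, we obtain $\phi$ with $\phi(y_i)>D(\phi)>0$ for all $i$. Then $\sigma\in\nov$, and so $\phi\in Q\Sigma(G)$.

We claim that for every non-zero $\eta\in Q^h(H)$ the line $\phi_t=\phi+t\eta$, $t\in\R$, leaves $Q\Sigma(G)$. Suppose not, and let $\Lambda_t$ be the Novikov ring of $\phi_t$. Truncating a left inverse of $\rho$ in $\Lambda_t$ at a sufficiently high level gives $\lambda\in\Z G$ such that $\phi_t>D(\phi_t)$ on the finite support of $P=1-\lambda\rho$. The defect is a seminorm, so the same holds for $\phi_u$, for all $u$ in an open interval around $t$. The series $\sum_{n\geqslant0}P^n\lambda$ is then a left inverse of $\rho$ in all of these rings $\Lambda_u$. If one of them contains $\sigma$, then this series equals $\sigma$, and so all of them contain $\sigma$. Thus $\{t\mid\sigma\in\Lambda_t\}$ is open and closed; as it contains $0$, it is $\R$. Now pick $w\in W$ with $\eta(w)\neq0$, and $t$ with $\phi_t(w)=0$. The positive powers of $w$ are infinitely many points of the support of $\sigma$ on which $\phi_t$ vanishes, so $\sigma\notin\Lambda_t$. This contradiction proves the claim.

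Since $Q^h(H)$ is infinite dimensional, $\eta$ can be chosen to vanish on any given finite subset of $G$. Therefore every neighbourhood of $\phi$ in $\R^G$ contains a homogeneous quasimorphism outside $Q\Sigma(G)$.
\end{ex}

\end{document}
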